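\documentclass[aps,preprint,eqsecnum,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Partition Functions with Internal Symmetries, Determinants, and
Arbitrary Tensor Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Character expansions reduce the symmetry-projected partition functions
of free particles to determinants when the particles carry the defining
representation of a classical group. The method is extended here to
every self-conjugate tensor representation of SU($N$), SO($N$), and
Sp($N$). At any fixed temperature the singlet partition function is
obtained with relative error $\varepsilon$, deterministically, in time
${\rm poly}(N)\exp O(\sqrt{\ln(1/\varepsilon)})$. It is also shown that
an approximation cannot be avoided: exact evaluation is \#P-hard for
every irreducible tensor with two or more indices. Under the exponential
time hypothesis, sums of defining, conjugate, and trivial
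representations are the only ones for which the exponent of the exact
running time does not grow linearly with the rank.
\end{abstract}

\maketitle

\section{Introduction}

The partition function of an ideal quantum gas, restricted to one
representation of an internal symmetry, is a coefficient in a character
expansion \cite{RT}. Balantekin \cite{Bal} evaluated such coefficients
as determinants of symmetric functions. He treated isospin doublets and
triplets and indicated that the procedure should carry over to higher
symmetries. The available expansion formulae \cite{BalU,BC} do cover the
defining representations of all classical groups. For other
representations the integrand no longer factorizes over eigenvalues.

Much subsequent work concerns the adjoint representation, whose singlet
sector has a deconfinement transition at large $N$ \cite{SA}. At finite
$N$ one uses residues, character sums, or constant-term extraction
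\cite{KW,CDL}. For example, Ref.~\cite{KW} reaches $N=7$ for two adjoint
oscillators. The adjoint partition function can also be written as an
infinite-dimensional Gaussian average of determinants \cite{LM}, and
higher tensors have been analyzed at large $N$ \cite{BT}. Individual
multiplicities can be computed in polynomial time for fixed groups
\cite{CDW}, while plethysm coefficients with fixed inner degree at least
three are \#P-hard \cite{FI}. To our knowledge no method was known to
give the projected partition function to a prescribed accuracy, at
general temperature, in time polynomial in $N$. Nor was it known which
representations admit an efficient exact formula.

In this paper we address both questions. Section II fixes the notation
and states the results. In Section III we extend the determinant method
to tensors with two indices, and in Section IV to all higher tensors. In
Section V we show that the exact problem is intractable beyond the
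defining representation. Section VI contains a short discussion.

\section{The relationship between projected partition functions and
determinants}

Consider particles that occupy finitely many levels and transform in a
$d$-dimensional representation $V$ of a compact group $G$. Let $x_a>0$
be the Boltzmann factors, including the fugacity, and let
$p_k=\sum_a x_a^k$. Put $\eta=-1$ for bosons and $\eta=+1$ for fermions.
The grand canonical trace with a group element $U$ inserted is
\begin{equation}
\label{f}
f(U)=\prod_\mu F(e^{i\mu\cdot\theta}),\qquad
F(u)=\prod_a(1+\eta x_a u)^\eta ,
\end{equation}
where $\theta$ denotes the eigenangles of $U$, and $\mu$ runs over the
weights of $V$ with multiplicity. For $x_a<1$ we have $f=e^H$ with
\begin{equation}
\label{H}
H=\sum_{k\ge1}\frac{(-\eta)^{k-1}}{k}\,p_k\,\chi_V(U^k).
\end{equation}
The partition function of the irreducible representation $\lambda$, of
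dimension $d_\lambda$, is
\begin{equation}
\label{Z}
Z_\lambda=d_\lambda\int_G\overline{\chi_\lambda(U)}\,f(U)\,dU .
\end{equation}
We write $Z_0$ for the singlet partition function and $Z_0^{(n)}$ for
its $n$-particle part. The vacuum gives $Z_0\ge1$.

For the classical groups $N$ is the matrix size and $\ell$ is the rank.
There are $\nu=N$ angles for the unitary groups and $\nu=\ell$
otherwise. A {\em tensor type} is a fixed finite direct sum of
irreducible representations. Each summand is labeled by a fixed Young
diagram or, for SU($N$), by a pair of diagrams for the upper and lower
indices. Let $r$ be the largest number of indices in a summand. We take
$N$ larger than a constant depending on the type.

The character $\chi_V$ is then a fixed polynomial in the traces
$T_k={\rm Tr}\,U^k$, $1\le|k|\le r$ \cite{Koike}, and $d=O(N^r)$. The
weights are vectors in $\mathbb Z^\nu$ with
$|\mu|_1=\sum_i|\mu_i|\le r$, and their coordinates may be permuted
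freely. Every summand with $r$ indices has weights with exactly $r$
nonzero entries, each $\pm1$. We call these weights {\em long}.

Our results are the following. They hold for both statistics, and the
first two hold for each of the families SU($N$), SO($N$), and Sp($N$).
Throughout, $\varepsilon\le1/e$ and $L=\ln(1/\varepsilon)$.

\medskip\noindent{\bf Theorem 1.} {\em Fix a self-conjugate tensor type
and constants $z_0<\infty$ and $q<1$. Given $N$, a Young diagram
$\lambda$, $\varepsilon$, and rational $x_a$ with
\begin{equation}
\label{bound}
z\equiv\sum_a x_a\le z_0,\qquad \max_a x_a\le q ,
\end{equation}
one can compute $Z_\lambda$ deterministically with error at most
$\varepsilon d_\lambda^2Z_0$. The running time is $e^{O(\sqrt L)}$ times
a polynomial in $N$ and the input length. In particular, $Z_0$ is
obtained with relative error $\varepsilon$.}

\medskip\noindent{\bf Theorem 2.} {\em Let $V$ be an irreducible tensor
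type with $r\ge2$, or the sum of such a type and its conjugate. With
$N$, $n$, and $b$ given in unary, it is \#P-hard under Turing reductions
to compute $Z_0^{(n)}$ at positive integers $x_a$. It is also \#P-hard
to compute $Z_0$ to within $2^{-b}$ under condition (\ref{bound}), for
any fixed positive $z_0$ and $q$.}

\medskip\noindent{\bf Theorem 3.} {\em Assume the exponential time
hypothesis \cite{IPZ}. There are constants $c>0$ and $\ell_0$ with the
following property. Let $G$ be any compact simple Lie group of rank
$\ell\ge\ell_0$. Let $V$ be any representation that is not a sum of
copies of the trivial representation, the defining one, and its
conjugate. Then no algorithm for this fixed pair computes $Z_0^{(n)}$ in
time $O(I^{c\ell})$, where $I$ is the input length and $n$ is unary.}

\medskip
Theorem 3 includes spinors, and it is sharp up to the value of $c$.
Indeed, expanding Eq.~(\ref{f}) through order $n$ gives a Laurent
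polynomial with $O(n^\ell)$ monomials, so time $I^{O(\ell)}$ suffices.

We now describe how determinants enter the proof of Theorem 1. Call
$w=\prod_i g(\theta_i)$ a {\em one-body function} and
$X=\sum_i\xi(\theta_i)$ a {\em linear statistic}, with $g$ and $\xi$
even for SO($N$) and Sp($N$). On U($N$), SO($N$), and Sp($N$) the
integral $\int\overline{\chi_\lambda}\,w\,dU$ is a $\nu\times\nu$
determinant ${\cal D}_\lambda[g]$, recalled in Appendix A. For $r\le1$
the function $f$ is itself one-body, which is the known case. In general
we use
\begin{equation}
\label{der}
\int\overline{\chi_\lambda}\,w\,P(X_1,X_2,\dots)\,dU
=P(\partial_{u_1},\partial_{u_2},\dots)\,
{\cal D}_\lambda\big[g\,e^{\sum_j u_j\xi_j}\big]\Big|_{u=0},
\end{equation}
valid for every polynomial $P$.

Define the {\em size} of $P$ as the number of monomials that divide some
monomial of $P$. To evaluate Eq.~(\ref{der}), discard all other
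monomials in $u$ and apply a division-free determinant algorithm
\cite{Berk} in the resulting quotient ring. The cost is polynomial in
$N$ and the size. Since $|\chi_\lambda|\le d_\lambda$, it suffices to
construct
\begin{equation}
\label{goal}
\tilde f=\sum_\alpha w_\alpha P_\alpha
\quad\hbox{with}\quad
\int|f-\tilde f|\,dU=O(\varepsilon)Z_0
\end{equation}
and total size $N^{O(1)}e^{O(\sqrt L)}$. Here and in Sections III and
IV, constants may depend on the tensor type, $z_0$, and $q$.

Rounding causes no difficulty. The entries of our determinants are
either integrals of a power times an exponential over an arc, or Fourier
coefficients of $Ae^B$, where $A$ and $B$ are trigonometric polynomials
of degree ${\rm poly}(N,L)$ and $|B|\le{\rm poly}(N,L)$. Taylor series
give them to $b$ bits in time ${\rm poly}(N,L,b)$. All intermediate
numbers are bounded by $e^{{\rm poly}(N,L)}$, and $Z_0\ge1$. Thus
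polynomially many bits suffice.

The case of SU($N$) follows from that of U($N$), to which a
self-conjugate tensor type extends as a self-conjugate representation.
Let $\Pi$ retain the Fourier modes $|k|\le D$ of a function of
$e^{i\phi}U$ in the variable $\phi$. By Eq.~(\ref{H}), $f(e^{i\phi}U)$
is analytic and bounded by $e^{O(N^r)}$ in a fixed strip. Hence
$|f-\Pi f|\le\varepsilon$ for some $D=O(N^r+L)$. The kernel of $\Pi$ is
bounded by $2D+1$, so
\begin{equation}
\int_{{\rm SU}(N)}|f-\Pi\tilde f|\,dU\le
\varepsilon+(2D+1)\int_{{\rm U}(N)}|f-\tilde f|\,dU .
\end{equation}
Every U($N$) singlet is an SU($N$) singlet. It is therefore enough to
achieve Eq.~(\ref{goal}) on U($N$) with $\varepsilon/(2D+1)$ in place of
$\varepsilon$. The SU($N$) integral of
$\overline{\chi_\lambda}\,\Pi\tilde f$ is the sum of the U($N$)
integrals of $\overline{\chi_{\lambda+(k,\dots,k)}}\,\tilde f$ over the
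integers $k$ with $\big||\lambda|+kN\big|\le D$. In the next two
sections we accordingly work with U($N$), SO($N$), and Sp($N$).

\section{Partition Functions for Particles with Two Indices}

Let $r\le2$. The irreducible characters are linear combinations of $1$,
$T_{\pm1}$, $T_{\pm2}$, $T_{\pm1}^2$, and $|T_1|^2$. Cutting off
Eq.~(\ref{H}) at $K=O(\ln N+L)$ changes $f$ by a factor
$1+O(\varepsilon)$. Since $V$ is self-conjugate, what remains is
\begin{equation}
\label{quad}
w_0\exp\sum_{k=1}^K\big[b_k({\rm Re}\,T_k)^2+b_k'({\rm Im}\,T_k)^2\big]
\equiv w_0\exp\sum_{j=1}^{2K}\sigma_jY_j^2 .
\end{equation}
Here $w_0$ is a positive one-body function, $b_k,b_k'=O(q^k)$,
$\sigma_j=\pm1$, $Y_{2k-1}=|b_k|^{1/2}{\rm Re}\,T_k$, and
$Y_{2k}=|b_k'|^{1/2}{\rm Im}\,T_k$.

We treat large positive couplings by a discretized Hubbard--Stratonovich
transformation and the others by a self-consistent shift. Koehler, Lee,
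and Risteski \cite{KLR} used these two devices in a randomized algorithm
for Ising models. Here they lead to a deterministic expansion because of
the following fact from Appendix A. Under the probability measure
proportional to $w\,dU$, for {\em any} positive one-body $w$, the
variances of ${\rm Re}\,T_k$ and ${\rm Im}\,T_k$ are at most $4k$.
Consequently
\begin{equation}
\label{tau}
{\rm Var}\,Y_j\le\tau_j^2,\qquad |Y_j|\le N\tau_j,\qquad
\tau_j=C\gamma^j,\quad\gamma=q^{1/5},
\end{equation}
for a constant $C$. Choose a constant $J$ such that
\begin{equation}
\label{J}
\sum_{j>J}\gamma^{-j}\tau_j^2\le\tfrac18 .
\end{equation}

We first remove the terms with $j\le J$ and $\sigma_j=+1$. With
$\delta=L^{-1/2}$, Poisson summation and a Gaussian tail bound give
\begin{equation}
e^{Y_j^2}=\big(1+O(\varepsilon)\big)\frac{\delta}{\sqrt\pi}
\sum_{h\in\delta\mathbb Z,\ |h|\le N\tau_j+\sqrt L}e^{-h^2+2hY_j}
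\end{equation}
uniformly in $U$. Thus Eq.~(\ref{quad}) becomes a positive combination
of $(N+L)^{O(1)}$ functions $w\exp\sum_j\sigma_jY_j^2$ with $w$
one-body. From now on $j$ runs over the remaining indices, so that
$\sigma_j=+1$ implies $j>J$. It suffices to approximate each of these
functions with relative error $O(\varepsilon)$ in the $L^1$ norm.

For a real vector $s$ put $W=Y-s$. Then
\begin{equation}
\label{shift}
w\,e^{\sum\sigma_jY_j^2}=w_s\,e^{\sum\sigma_jW_j^2},\qquad
w_s=w\,e^{\sum\sigma_j(2s_jY_j-s_j^2)},
\end{equation}
and $w_s$ is again one-body. Let $\langle\cdot\rangle_s$ be the
normalized average with weight $w_s$. The map
${\cal F}(s)=s-\langle Y\rangle_s$ has Jacobian
$1-2\Gamma\,{\rm diag}(\sigma)$, where $\Gamma$ is the covariance matrix
of $Y$. The norm of the Jacobian is at most $A=1+2\sum_j\tau_j^2=O(1)$.
Splitting $u=u_++u_-$ according to the signs $\sigma_j$, we find from
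Eq.~(\ref{J}) that
\begin{equation}
u^T\big[1-2\Gamma\,{\rm diag}(\sigma)\big]u
=|u|^2-2u_+^T\Gamma u_++2u_-^T\Gamma u_-\ge\tfrac12|u|^2 .
\end{equation}
Hence $s\mapsto s-{\cal F}(s)/(2A^2)$ is a contraction with ratio at
most $(1-1/(4A^2))^{1/2}$. Each iteration is evaluated by
Eq.~(\ref{der}), the normalizing determinant being at least
$e^{-{\rm poly}(N,L)}$. After $O(\ln N+L)$ iterations from $s=0$ we have
a vector $s$ of length $O(N)$ with $|\langle W_j\rangle_s|\le\tau_j$ for
all $j$. We fix this $s$.

The second derivative of $\ln\langle e^{uY_j}\rangle_s$ is a variance in
another one-body measure, and so is at most $\tau_j^2$. The centered
variable $X=Y_j-\langle Y_j\rangle_s$ therefore satisfies
$\langle e^{uX}\rangle_s\le e^{u^2\tau_j^2/2}$. Averaging over a
Gaussian $u$ gives $\langle e^{X^2/(4\tau_j^2)}\rangle_s\le\sqrt2$.
Since $W_j^2\le2X^2+2\tau_j^2$, it follows that
$\langle e^{W_j^2/(8\tau_j^2)}\rangle_s\le2$. H\"older's inequality with
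Eq.~(\ref{J}), and Jensen's inequality, now give respectively
\begin{equation}
\label{two}
\Big\langle e^{\sum_{j>J}\gamma^{-j}W_j^2}\Big\rangle_s\le2,\qquad
\Big\langle e^{\sum_j\sigma_jW_j^2}\Big\rangle_s\ge
e^{-2\sum_j\tau_j^2}.
\end{equation}
The second bound is a positive constant. We thus only need a polynomial
that approximates $e^{\sum\sigma_jW_j^2}$ with mean absolute error
$O(\varepsilon)$.

In the expansion
\begin{equation}
e^{\sum_{j>J}\sigma_jW_j^2}
=\sum_{\{n_j\}}\prod_{j>J}\frac{(\sigma_jW_j^2)^{n_j}}{n_j!}
\end{equation}
keep the terms with $\sum_j jn_j\le L'$, where $\gamma^{L'}=\varepsilon$.
The absolute values of the discarded terms add up to at most
$\varepsilon\exp\sum_{j>J}\gamma^{-j}W_j^2$, whose mean is at most
$2\varepsilon$. The retained part has mean absolute value at most $2$.
Its size is bounded by the number of partitions of integers up to $2L'$,
which is $e^{O(\sqrt L)}$.

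The other factor, $\exp(-\sum_{j\le J}W_j^2)$, is at most one, and its
exponent is $O(N^2)$. Its Taylor polynomial of degree $O(N^2+L)$ has
uniform error at most $\varepsilon$ and size $(N+L)^{O(1)}$. The product
of the two polynomials has mean error at most $4\varepsilon$. This
establishes Eq.~(\ref{goal}), and hence Theorem 1 for $r\le2$.

Only the form of Eq.~(\ref{quad}) was used. The result therefore also
covers mixtures of a fixed number of such bosonic and fermionic species
with different spectra. One example is a color-neutral gas of gluons,
quarks, and antiquarks at zero baryon chemical potential. Another is
free ${\cal N}=4$ Yang--Mills theory on the three-sphere, whose $p_k$
are known in closed form \cite{SA}. The fixed temperature may lie below,
at, or above the deconfinement transition.

\section{Partition Functions for Particles with Three or More Indices}

For $r\ge3$ we begin with an elementary expansion. Suppose that on some
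set of matrices $H=\sum_{n\ge0}H_n$, where $H_n$ is a real-valued
polynomial in linear statistics $X_1,X_2,\dots$. Assume that $H_n$ has
degree $O(n)$ when $X_j$ is assigned degree $j$, and that
$|H_n|\le A\kappa^n$, with $A\ge2$ and $\kappa\le\kappa_0$ for a
constant $\kappa_0<1$. Then $e^H$ is approximated on that set, with
relative error $O(\varepsilon)$, by a polynomial of size
\begin{equation}
\label{size}
(A+L)^{O(n_0)}e^{O(\sqrt L)},\qquad
n_0=\Big\lceil\frac{2\ln A}{\ln(1/\kappa)}\Big\rceil .
\end{equation}

To see this, note that $\sum_{n\le n_0}H_n=O(A)$ involves $O(n_0)$
variables, and expand its exponential to order $O(A+L)$. For $n>n_0$ we
have $|H_n|\le\kappa_0^{n/2}$. Thus $\exp\sum_{n>n_0}y^nH_n$ is bounded
above and below in modulus by constants on $|y|\le\kappa_0^{-1/4}$. By
Cauchy's estimate its series in $y$, evaluated at $y=1$, may be stopped
at order $O(L)$. This leaves a polynomial of size $e^{O(\sqrt L)}$.

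Applied to the terms of Eq.~(\ref{H}), with $X_{2k-1}=T_k$,
$X_{2k}=T_{-k}$, and $A=O(N^r)$, the expansion settles two cases. If
$z\le N^{-1/2}$, then $p_k\le N^{-k/2}$, so we may take
$\kappa=N^{-1/2}$ and $n_0=O(1)$. If $L\ge N$, or if $N$ is bounded, we
take $\kappa=q$. Then $n_0=O(\ln N)$ and Eq.~(\ref{size}) is
$e^{O(\sqrt L)}$. There remains the case
\begin{equation}
z>N^{-1/2},\qquad \varepsilon>e^{-N},\qquad N\ \hbox{large}.
\end{equation}
Here the eigenvalues cluster, as the large-$N$ analysis of
Ref.~\cite{BT} suggests. We need a quantitative statement that includes
every eigenvalue.

Let $\|y\|$ be the distance from $y$ to $2\pi\mathbb Z$. Since $f>0$, we
have $f=F(1)^de^{-E}$ with $E=\sum_\mu\varphi(\mu\cdot\theta)$ and
\begin{equation}
\varphi(y)=-\frac\eta2\sum_a
\ln\Big[1-\frac{2\eta x_a(1-\cos y)}{(1+\eta x_a)^2}\Big].
\end{equation}
Because $x_a\le q$, this function lies between two positive constant
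multiples of $z\|y\|^2$. Let $E_i$ be the part of $E$ that comes from
weights with $\mu_i\ne0$, and put
\begin{equation}
\omega=N^{-1/5},\qquad \Theta=zN^{r-1}\omega^2\ge N^{11/10}.
\end{equation}
We claim that, under the probability measure $f\,dU/Z_0$, all the $E_i$
are $O(\Theta)$ except with probability $e^{-N}$.

The region $|\theta_i|\le N^{-r}$ has Haar measure at least
$e^{-O(N^2\ln N)}$, as one sees by placing the angles in separated
subintervals of $(0,N^{-r})$. In that region $E=O(1)$. Hence
$E=O(N^2\ln N)$ except with probability $e^{-N^2}$. Outside this
exceptional event we have, for each $i$,
\begin{equation}
\label{good}
\sum_{\mu\ {\rm long},\ \mu_i=0}\|\mu\cdot\theta\|^2\le N^r\omega^2 ,
\end{equation}
because the left side is $O(N^{5/2}\ln N)$.

Condition (\ref{good}) does not involve $\theta_i$. Fix the other angles
so that it holds. By averaging, there is a $j\ne i$ for which the terms
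with $\mu_j\ne0$ add up to $O(N^{r-1}\omega^2)$. Exchanging coordinates
$i$ and $j$ maps these weights onto the long weights with $\mu_i\ne0$
and $\mu_j=0$, and changes $\mu\cdot\theta$ by $\pm(\theta_i-\theta_j)$.
Long weights have bounded multiplicities. The other weights with
$\mu_i\ne0$ have total multiplicity $O(N^{r-2})$, as a count of tensor
components shows. Thus $E_i\le C\Theta$ on the arc
$\|\theta_i-\theta_j\|\le\omega$.

The conditional density of $\theta_i$ is proportional to $he^{-E_i}$.
The Haar factor $h$ is a product of at most $2N$ distances
$|e^{i\theta_i}-\zeta|$ with $|\zeta|=1$. It is at most $4^N$, and by
Jensen's inequality its integral over the arc is at least
$e^{-O(N\ln N)}$. The conditional probability that $E_i>(C+1)\Theta$ is
therefore at most $e^{O(N\ln N)-\Theta}$. Summing over $i$ proves the
claim.

Suppose that all the $E_i$ are $O(\Theta)$, and apply the same exchange
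to an arbitrary pair $i,j$. It pairs up a number of long weights of
order $N^{r-1}$, so
\begin{equation}
N^{r-1}\|\theta_i-\theta_j\|^2=O\big((E_i+E_j)/z\big),
\qquad\hbox{i.e.}\quad \|\theta_i-\theta_j\|=O(\omega).
\end{equation}
For SO($N$) and Sp($N$) we may also reverse the signs of both
coordinates, which gives $\|\theta_i+\theta_j\|=O(\omega)$. For these
groups the angles then all lie in a symmetric arc of length $O(\omega)$
about $0$, or all in such an arc about $\pi$.

For an arc $B$ let $1_B$ be the one-body function that equals one when
all angles lie in $B$ and zero otherwise. For SO($N$) and Sp($N$) let
$\Psi$ be the sum of $1_B$ over the two arcs just found. For U($N$)
divide the circle into equal arcs $B_k$, whose length is a sufficiently
large constant times $\omega$, and put
\begin{equation}
\Psi=\sum_k\big(1_{B_k\cup B_{k+1}}-1_{B_k}\big).
\end{equation}
In both cases $\Psi$ takes only the values $0$ and $1$, and equals $1$
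on the clustered configurations. Hence
$\int|f-f\Psi|\,dU\le\varepsilon Z_0$.

On each of these arcs write $\theta_i=\theta_*+\xi_i$, with $\theta_*$
the midpoint. Let $H_n$ be the part of $H$ that is homogeneous of degree
$n$ in $\xi$. Expanding the traces $T_k$ expresses $H_n$ as a polynomial
in $X_j=\sum_i\xi_i^j$, where only even $j$ occur for SO($N$) and
Sp($N$). Since $\ln F(e^{iy})$ is analytic and bounded in a fixed strip,
$|H_n|\le O(N^r)(C'\omega)^n$. Thus Eq.~(\ref{size}) applies with
$n_0=O(1)$. Each configuration lies in at most three terms of $\Psi$, so
the total error is $O(\varepsilon)Z_0$. This completes the proof of
Theorem 1.

\section{Exact Partition Functions and Counting Problems}

In this section $G$ is simple and $V$ is nontrivial, but need not be
self-conjugate. Let $\Omega$ be the set of distinct weights and
$\Lambda\cong\mathbb Z^\ell$ the lattice they generate. The {\em length}
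of an integer relation $\sum c_\mu\mu=0$ is $\sum|c_\mu|$. Let $R\ge2$
be such that the relations of length at most $R$ generate all relations.

We first show that the partition function determines a finite spin sum,
and then that the spin sum counts cliques. For an integer $Q$ and a
function $w$ from $\mathbb Z_Q$ to the nonnegative integers, put
\begin{equation}
\label{S}
S(w)=\sum_{\psi\in{\rm Hom}(\Lambda,\mathbb Z_Q)}\ \prod_\mu w(\psi(\mu)).
\end{equation}

\noindent{\bf Lemma.} {\em Given a subroutine for either of the two
tasks in Theorem 2, one can compute $S(w)$ in time polynomial in $d$,
$Q$, $R$, and the bit length of $w$. The degree of the polynomial does
not depend on $G$ or $V$.}

\medskip
To prove the lemma we enlarge the available input in several steps. For
positive integers $x_a$, the number $Z_0^{(n)}$ is an integer between
$0$ and $(dz)^n$, where $z=\sum x_a$. If $B\ge8(dz)^{n+1}$ is an
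integer, then $B^nZ_0(x/B)$ lies within $1/7$ of an integer congruent to
$Z_0^{(n)}(x)$ modulo $B$. For large $B$ the spectrum $x/B$ obeys
condition (\ref{bound}). Thus either subroutine supplies $Z_0^{(n)}$ at
positive integer points, and by homogeneity at positive rational points.

For rational vectors $x'$ and $x''$, the function
$Z_0^{(n)}(x'+\alpha x''+\beta(1,\dots,1))$ is a polynomial of degree at
most $n$ in $\alpha$ and $\beta$. Interpolate it on a grid with large
$\beta$ and set $\alpha=i$, $\beta=0$. This gives $Z_0^{(n)}$ at all
complex rational points.

Now let $F$ be any polynomial with complex rational coefficients and
$F(0)=1$, and put $n_*=d\deg F$. Factor the Taylor polynomial of
$F^\eta$ of degree $n_*$ as $\prod_a(1+\eta x_au)$. Since $Z_0^{(n)}$
depends only on the first $n$ Taylor coefficients of $F$,
\begin{equation}
\int_G\prod_\mu F(e^{i\mu\cdot\theta})\,dU=\sum_{n\le n_*}Z_0^{(n)}(x).
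\end{equation}
The $x_a$ can be found to $b$ bits in polynomial time \cite{Pan}. They
and the coefficient sum of $Z_0^{(n)}$ are at most exponentially large,
so the integral is obtained to polynomially many bits. Multiplying $F$
by $cu^{-k}$ only multiplies the integrand by $c^d$, because the weights
add up to zero. Hence $F$ may be replaced by any Laurent polynomial
$\Phi$, whose coefficients we round if necessary.

Next replace $\Phi(u)$ by $\Phi(u^{2h})$, where $h=O(\ell)$ is the
Coxeter number. All Fourier modes of the product then lie in $2h$ times
the weight lattice. The modes of the Weyl density are differences of two
Weyl images of the half-sum of the positive roots, so their Dynkin
labels are at most $2h-2$ in absolute value. Only the constant mode
contributes. (This is the mechanism of Ref.~\cite{Rains}.) We can
therefore compute the flat average
\begin{equation}
{\cal J}[\Phi]=\int_{{\rm Hom}(\Lambda,\mathbb R/\mathbb Z)}
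\prod_\mu\Phi(e^{2\pi iy(\mu)})\,dy .
\end{equation}

Finally choose
$\Phi(e^{2\pi it})=\sum_{s\in\mathbb Z_Q}w(s)\cos^{2K}\pi(t-s/Q)$, and
expand the product as a sum over assignments $(s_\mu)$. If
$s_\mu=\psi(\mu)$ for a homomorphism $\psi$, a translation of $y$ shows
that the corresponding integral equals
${\cal J}_0=\int\prod_\mu\cos^{2K}\pi y(\mu)\,dy$. By the pigeonhole
principle, all $y(\mu)$ lie within $1/K$ of zero on a set of measure at
least $K^{-d}$. Thus ${\cal J}_0\ge K^{-d}/2$ for $K\ge20d$.

Any other assignment violates a relation of length at most $R$. For
every $y$, some $y(\mu)-s_\mu/Q$ is then at distance at least $1/(QR)$
from the integers. Consequently
\begin{equation}
\big|{\cal J}[\Phi]/{\cal J}_0-S(w)\big|
\le2(KQ\max w)^d\,e^{-K/(QR)^2}.
\end{equation}
A polynomially large $K$ makes this smaller than $1/4$. Since
${\cal J}_0$ is computed in the same way as ${\cal J}[\Phi]$, rounding
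gives $S(w)$ and proves the lemma.

We may also restrict Eq.~(\ref{S}), for a $0$--$1$ valued $w$, to those
$\psi$ for which $\sum_\mu c(\psi(\mu))$ has a prescribed value. Here
$c$ is any polynomially bounded function with nonnegative integer
values. To do so, multiply $w(s)$ by $X^{c(s)}$ with $X=Q^\ell+1$ and
read off one digit of $S$ in base $X$. A bounded number of such
{\em tests} can be merged into one by using them as digits in a base
larger than $d\max c$.

In Eq.~(\ref{S}) every weight sees the same function $w$. We now use an
auxiliary modulus to tell the weights apart, in the spirit of the
colored reductions for counting homomorphisms \cite{DJ}. Let $Q=pp'$
with distinct primes $p$ and $p'$, and write $\psi=(\psi_1,\psi_2)$. For
a constant $R_0\ge2$, choose $\psi_0\in{\rm Hom}(\Lambda,\mathbb Z_p)$
that vanishes on no nonzero signed sum of at most $R_0$ weights. In
particular $\psi_0$ is injective on $\Omega$. Given sets
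$A_\mu\subset\mathbb Z_{p'}$ for $\mu\in\Omega$, let $w$ be the
indicator function of the pairs $(\psi_0(\mu),t)$ with $t\in A_\mu$.

A homomorphism $\psi_1$ contributes only if
$\psi_1(\mu)=\psi_0(\sigma\mu)$ for some map $\sigma:\Omega\to\Omega$.
By the choice of $\psi_0$, this map preserves all relations of length at
most $R_0$. We impose tests of the form
\begin{equation}
\label{test}
\sum_\mu c(\sigma\mu)=\sum_\mu c(\mu),
\end{equation}
which $\psi_1=\psi_0$ passes. We choose them so that every surviving
$\sigma$ is a permutation of $\Omega$ that extends to an automorphism of
$\Lambda$.

For a fixed pair $(G,V)$ this is immediate. Take $R_0=R$, and use the
indicator function of each weight as a test. Then $\sigma$ is bijective
and preserves all relations. The prime $p$ and the number of tests are
constants. For the tensor types of Theorem 2, Appendix B shows that a
bounded $R_0$ and a bounded number of tests suffice, with $R$ and $p$
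polynomial in $N$.

Every surviving $\psi_1$ now contributes the same number,
\begin{equation}
\label{color}
{\cal C}=\#\{\psi_2\in{\rm Hom}(\Lambda,\mathbb Z_{p'}):
\psi_2(\mu)\in A_\mu\ \hbox{for all}\ \mu\in\Omega\}.
\end{equation}
Taking all $A_\mu=\mathbb Z_{p'}$ reveals the number of survivors, which
is positive. We can thus compute ${\cal C}$ for arbitrary sets $A_\mu$.

Suppose that $\Omega$ contains an array
\begin{equation}
\label{array}
\mu_{ij}=\mu_{00}+\alpha_i+\beta_j,\qquad 0\le i,j\le k,\qquad
\alpha_0=\beta_0=0,
\end{equation}
where $\mu_{00},\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_k$ are
linearly independent modulo $p'$. Take a graph on the vertex set
${\cal V}=\{0,\dots,M-1\}$ and a prime $p'>M^2$ of size $O(M^2)$. For
$i,j\ge1$ assign the sets $\{0\}$, ${\cal V}$, and $M{\cal V}$ to
$\mu_{00}$, $\mu_{i0}$, and $\mu_{0j}$ respectively. To $\mu_{ij}$
assign the numbers $u+Mv$ with $u,v\in{\cal V}$, where $u=v$ if $i=j$
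and $u$ is adjacent to $v$ if $i\ne j$. Leave all other weights
unrestricted. Then $\psi_2(\alpha_1),\dots,\psi_2(\alpha_k)$ list the
vertices of a clique, and
\begin{equation}
\label{clique}
{\cal C}=(p')^{\ell-2k-1}\,k!\times(\hbox{number of $k$-cliques}).
\end{equation}

For a tensor type with $r\ge2$, the array (\ref{array}) exists with
$N=O(k)$. Keep $r-2$ nonzero entries of a long weight in place. Let the
other two run over disjoint sets of $k+1$ positions, and leave at least
one position unused. The vectors are then independent modulo every
prime, also after quotienting by $(1,\dots,1)$. Counting $k$-cliques is
\#P-hard, since it includes counting perfect matchings \cite{Val}. This
proves Theorem 2.

For Theorem 3 we may assume that $G$ is classical and of large rank.
We first show that $V$ has a weight in which no coordinate value occurs
$\nu-1$ or more times. For SU($N$), a weight without this property
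equals $me_i$ modulo $(1,\dots,1)$, where $e_i$ is a coordinate vector.
For the other groups, if the repeated value is nonzero, we reverse the
signs of two of its occurrences and are done. If it is zero, the weight
is again $me_i$ with $m$ an integer. When $|m|\ge2$, the root string
through $me_i$ in the direction $e_i-e_j$ contains a weight with exactly
two nonzero entries, which has the property. The only remaining
possibility is that all weights are $0$ or $\pm e_i$, and this is the
excluded case.

Such a weight contains two disjoint pairs of unequal entries. Its
coordinates can therefore be split into two halves, on each of which it
is not constant. The permutations of one half produce differences that
span all zero-sum vectors on that half, because the standard
representation of the symmetric group is irreducible. We obtain
independent $\alpha_i$ and $\beta_j$, with $\lfloor\nu/2\rfloor-1$ of
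each. Discarding a suitable one of each makes them independent of the
nonzero weight $\mu_{00}$ as well. This gives Eq.~(\ref{array}) with
$k=\lfloor\nu/2\rfloor-2$, for all but finitely many $p'$.

An algorithm for $Z_0^{(n)}$ with running time $O(I^a)$, $a\ge1$,
therefore counts $k$-cliques in time $O(M^{Ca})$, with $C$ an absolute
constant. The rest is a standard argument \cite{CHKX}. Split the $v$
vertices of a graph into $k$ equal blocks. Its proper three-colorings
are the $k$-cliques in the compatibility graph of the block colorings,
which has $M=O(3^{v/k})$ vertices. The exponential time hypothesis rules
out time $O(2^{c_0v})$ for three-coloring, for some $c_0>0$ \cite{IPZ}.
Hence $a$ is at least a fixed positive multiple of $k$, which proves
Theorem 3.

\section{Conclusions}

The determinants of the character expansion remain effective for every
self-conjugate tensor representation, provided that one allows a sum of
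their derivatives and a controlled error. The cost is polynomial in $N$
and grows more slowly than any power of $1/\varepsilon$. For the
representations of Theorem 2 it cannot be made polynomial in both $N$
and $\ln(1/\varepsilon)$, unless all \#P problems can be solved in
polynomial time. Under the same proviso, the exact treatment of the
isospin triplet in Ref.~\cite{Bal} has no efficiently computable
counterpart for the adjoint representation of SU($N$).

The degree of the polynomial in Theorem 1 depends on the tensor type and
on the bounds (\ref{bound}). We have not optimized it or implemented the
algorithm. The proof uses the positivity of $f$. It does not cover
degenerate gases, or a chemical potential that distinguishes particles
from antiparticles.

\appendix

\section{Character expansion formulae and a variance bound}

We recall the formulae of Refs.~\cite{BalU,BC} in the form used above.
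Let $g(\theta)$ be bounded, with Fourier coefficients $g_k$. For U($N$),
\begin{equation}
{\cal D}_\lambda[g]=\det\big(g_{\lambda_j+i-j}\big)_{i,j=1}^N .
\end{equation}
For the other groups, with $g$ even,
\begin{equation}
{\cal D}_\lambda[g]=c\,\det\big(g_{\lambda_j+\rho_j-\rho_i}
\mp g_{\lambda_j+\rho_j+\rho_i}\big)_{i,j=1}^\ell .
\end{equation}
One takes the upper sign and $c=1$ for Sp($2\ell$) and SO($2\ell+1$),
with $\rho_i=\ell-i+1$ and $\rho_i=\ell-i+\frac12$ respectively. For
SO($2\ell$) one takes the lower sign, $c=\frac12$, and $\rho_i=\ell-i$.
Each formula extracts the coefficient of
$e^{i(\lambda+\rho)\cdot\theta}$ from $\prod_ig(\theta_i)$ times the
Weyl denominator.

The variance bound of Section III is of a kind familiar for orthogonal
polynomial ensembles \cite{BD}. For U($N$) and $g>0$, the density of the
angles under $w\,dU$ is the squared modulus of a Slater determinant. The
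occupied space is spanned by $\sqrt g\,e^{im\theta}$, $0\le m<N$. If $P$
is the orthogonal projection on that space and $\xi$ is real, then
\begin{equation}
{\rm Var}\sum_i\xi(\theta_i)={\rm Tr}\,[P\xi(1-P)\xi P]
=\|(1-P)\xi P\|_{\rm HS}^2 .
\end{equation}
For $\xi=\cos k\theta$ or $\sin k\theta$, the operator $(1-P)\xi P$ has
norm at most $1$ and rank at most $2k$.

For SO($N$) and Sp($N$) the occupied space consists of the polynomials
of degree less than $\ell$ in $\cos\theta$, multiplied by the square
root of a weight. The function $\xi=2\cos k\theta$ has degree $k$ in
$\cos\theta$, so the operator has norm at most $2$ and rank at most $k$.
In every case the variance is at most $4k$.

\section{Relations among tensor weights}

Let $V$ be as in Theorem 2, with $N$ large. We regard $\Omega$ as a
subset of $\mathbb Z^\nu$ and put $s(\mu)=\sum_i\mu_i$. For SU($N$),
$|s|$ is constant on $\Omega$. For the other groups there is a long
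weight with $s=r$. In either case, if $s$ does not vanish on all of
$\Omega$, it is nonzero on some long weight.

{\em Generating relations.} For $i\ge2$ let $D_i$ be the formal
difference of two weights that differ by $e_i-e_1$, and let $D_1=0$. The
formal combination $\mu'=\mu-\sum_i\mu_iD_i$ has bounded length and
value $s(\mu)e_1$. A relation $\sum c_\mu\mu$ in $\mathbb Z^\nu$
coincides formally with $\sum c_\mu\mu'$, and it satisfies
$\sum c_\mu s(\mu)=0$. Such combinations are generated by the
differences of two $\mu'$ with equal $s$, together with a basis of the
relations among the values of $s$. Since these values lie in $[-r,r]$,
the relations in $\mathbb Z^\nu$ are generated in some bounded length
$R_0$.

For SU($N$) we must also account for combinations whose value is a
multiple of $(1,\dots,1)$. The integer span of $\Omega$ consists of the
vectors whose coordinate sum is a multiple of the constant $|s|\le r$.
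So at most one more generator is needed. Its value is $m(1,\dots,1)$
with $m\le r$, and its length is $O(N)$. Thus $R=O(N)$.

{\em The homomorphism $\psi_0$.} Put $\psi_0(e_i)=y^i$ modulo $p$,
except that $\psi_0(e_N)=-\sum_{i<N}y^i$ for SU($N$). There are at most
$(2d+1)^{R_0}$ signed sums to be avoided. For $p>2rR_0$, each gives a
nonzero polynomial in $y$ of degree at most $N$. A prime
$p>N(2d+1)^{R_0}$ of polynomial size and a search over $y$ therefore
produce $\psi_0$.

{\em The tests.} Number the weights by
$\iota:\Omega\to\{1,\dots,|\Omega|\}$. In Eq.~(\ref{test}) use the
function $c(\mu)=|{\rm supp}\,\mu|$ and the functions
$c=\iota,\iota^2,\dots,\iota^{2C_0}$, where $C_0$ is a large constant.
The latter force $\sigma$ to take more than $C_0$ values. Otherwise the
polynomial $\prod_{\mu'\in\sigma(\Omega)}(\iota-\iota(\mu'))^2$ would
give zero on the left of Eq.~(\ref{test}) and a positive number on the
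right.

{\em Linearity.} For $N>rR_0$, a signed sum of at most $R_0$ weights
vanishes in $\Lambda$ only if it vanishes in $\mathbb Z^\nu$. Hence
$\sigma$ preserves all relations in $\mathbb Z^\nu$ and extends linearly
to the rational span of $\Omega$. The integer vectors
$b_i=\sigma(e_i-e_1)$ satisfy $|b_i|_1\le2r$, and
\begin{equation}
\sigma\mu=\sum_i\mu_ib_i+\sigma\big(s(\mu)e_1\big).
\end{equation}
If the $b_i$ take $C_1$ values, then $\sigma$ takes at most
$(2r+1)(2C_1+1)^r$ values on $\Omega$. By choosing $C_0$ we can thus
force $C_1$ to exceed any given constant.

We apply the sunflower lemma \cite{ER}: a sufficiently large family of
distinct sets of bounded size contains a prescribed number of sets whose
pairwise intersections all coincide. Apply it to the supports of the
$b_i$, and then apply the pigeonhole principle to the entries on the
common intersection. We find $10r^2$ indices $i$ with $b_i=b+a_i$, where
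these $a_i$ are nonzero and have supports disjoint from one another and
from that of $b$. Call these indices special. Define $a_i=b_i-b$ for all
$i$, so that $|a_i|_1\le4r$ and
\begin{equation}
\label{lin}
\sigma\mu=\sum_i\mu_ia_i+s(\mu)\,v .
\end{equation}
Here $v=b+\sigma e_1$, or $v=0$ if $s$ vanishes on $\Omega$.

{\em Rigidity.} Equation (\ref{lin}) shows that $v$ has at most $5r^2$
nonzero entries. Suppose that $v\ne0$. Place a long weight with $s\ne0$
on special indices whose $a_i$ avoid the support of $v$. Then
$|\sigma\mu|_1>r$, which is impossible. Hence $v=0$.

For any $j$, place a long weight on $j$ and on $r-1$ other special
indices whose $a_i$ avoid the support of $a_j$. This gives
$|a_j|_1\le1$. It follows that
$|{\rm supp}\,\sigma\mu|\le|{\rm supp}\,\mu|$ for every weight, and the
support test forces equality. Since $r\ge2$, any two indices occur
together in a long weight. The $a_j$ are therefore signed coordinate
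vectors with distinct supports. Thus $\sigma$ is a signed permutation of
the coordinates, and it permutes $\Omega$. For SO($N$) and Sp($N$) it is
an automorphism of $\Lambda$, as required.

For SU($N$) we must also show that all the signs agree. If they do not,
put any chosen nonzero entry of a long weight at an index $j$ of the
minority sign, and put the other entries at indices of the majority
sign. Then $|s(\sigma\mu)|=|s(\mu)-2\mu_j|$. Since $|s|$ is constant,
this requires $\mu_j=s(\mu)$. That cannot hold for all $r\ge2$ nonzero
entries, whose sum is $s(\mu)$. Hence $\sigma$ maps $(1,\dots,1)$ to
plus or minus itself, and descends to an automorphism of $\Lambda$.

\end{document}
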